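\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf Rational points on singular Kronecker moduli spaces
via Harder-Narasimhan filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
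\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\maketitle

\begin{abstract}
We prove Manin's conjecture over $\Q$ for the moduli space of semistable
representations of the $m$-Kronecker quiver of dimension $(a,b)$ whenever
$mab\ge 200(a^2+b^2)$, with no coprimality assumption. If $\gcd(a,b)>1$, this
is a singular Fano variety whose rational points are representations over
infinitely many division algebras. The main step is a bound which is uniform
in the division algebra. The leading constant is a sum of $\gcd(a,b)$ Euler
products, and in the singular case the rational points do not equidistribute
for the Tamagawa measure.
\end{abstract}

\section{Introduction}
A rational point of a fine moduli space is an object defined over the ground
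field. Strictly semistable objects change this picture. A rational point may
then represent only a twisted object, and infinitely many twists occur. In
this article we count rational points of bounded height on a basic family of
such moduli spaces.

\subsection{Manin's conjecture for singular Fano varieties}
Let $X$ be a Fano variety over $\Q$ with canonical singularities, and let $H$
be an anticanonical height. A subset of $X(\Q)$ is \textit{thin} if it is
covered by the images of $Y(\Q)$ for finitely many morphisms $Y\to X$ from
irreducible varieties, each of which is either non-dominant or generically
finite of degree at least two. Manin's conjecture~\cite{FMT}, \cite{BM} takes
the following form for such varieties, see~\cite{BT} and
\cite[Section~9]{DY}.

\begin{conj}\label{conj}
Suppose that $X(\Q)$ is Zariski dense, and let $t$ be the Picard number of a
$\Q$-factorial terminal crepant model of $X$. Then there are a thin set $\tT$
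and a constant $c>0$ such that
$$\#\{x\in X(\Q)\setminus\tT \mid H(x)\le B\}\sim cB(\log B)^{t-1}.$$
\end{conj}

Peyre~\cite{Pey}, and Batyrev-Tschinkel~\cite{BT} in the singular case,
express the expected constant by a Tamagawa measure, that is, by a product of
local densities. The main classes of high dimension for which the conjecture
is known are complete intersections in many variables~\cite{Bir} and varieties
on which a group acts with a dense orbit, see for instance~\cite{FMT},
\cite{BT2}, \cite{GMO}, \cite{GO}.

\subsection{Kronecker moduli spaces}
Fix integers $m\ge 3$ and $a,b\ge 1$, and put
$$n=\gcd(a,b),\qquad N=mab.$$
The \textit{Kronecker moduli space} is the projective GIT quotient
$$X=\mathbb{P}(M_{b\times a}^{\oplus m})/\!\!/
(\operatorname{SL}_a\times\operatorname{SL}_b).$$
If $N>a^2+b^2$, it has dimension $N-a^2-b^2+1$. For $a=b=n$ it is the
projective spectrum of the ring of matrix semi-invariants, and it compactifies
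the space of $(m-1)$-tuples of $n\times n$ matrices up to conjugation. The
stable locus $X^s$ carries a Brauer class which obstructs the existence of a
universal family~\cite{RS}. Thus each $x\in X^s(\Q)$ has a class
$$\alpha(x)\in\Br(\Q)[n],$$
and $x$ is a representation over the corresponding division
algebra~\cite{HS}.

Points of quiver moduli over finite fields are counted by
Reineke~\cite{Rei}. Over $\Q$, de la Bret\`eche proved
Conjecture~\ref{conj} for two quiver moduli spaces of small dimension, the
split quintic del Pezzo surface and the Segre cubic~\cite{dlB1}, \cite{dlB2}.
Neither involves twisted representations. Among Kronecker moduli spaces, the
Grassmannians are covered by~\cite{FMT}. For $m\ge ab$ the group $\PGL_m$ has
a dense orbit on $X$, which is the type of situation studied in~\cite{GO}. We
know of no earlier asymptotic formula with $n>1$ in the absence of a dense
orbit.

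\subsection{Main result}
Let $\tau=\prod_v\tau_v$ be the Tamagawa measure on $\prod_vX(\Q_v)$ attached
to $H$, with the convergence factors included in $\tau_v$. The height and the
measure are defined in Section~\ref{sec:review}.

\begin{thm}\emph{\bf [Theorem~\ref{thm:main}, Corollary~\ref{cor:main}]}
\label{intro:main}
Suppose that $mab\ge 200(a^2+b^2)$. Then Conjecture~\ref{conj} holds for $X$,
with $t=1$ and
\begin{align}\label{const}
c=\frac{1}{mn}\sum_{j\in\Z/n}\ \prod_v\int_{X^s(\Q_v)}
\exp\bigl(2\pi ij\inv_v\alpha(x)\bigr)\,d\tau_v(x).
\end{align}
If $n>1$, the rational points outside the thin set have a limit distribution
which is not proportional to $\tau$.
\end{thm}

The hypothesis differs from the condition $mab>a^2+b^2$ only by an absolute
factor. It allows $m=400$ and $a=b=n$ for every $n$, where
$\dim X=398n^2+1$. The product of local densities suggested
by~\cite{Pey}, \cite{BT} is the term $j=0$ of (\ref{const}). Finite sums of
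Euler products of a similar kind occur in other counting problems,
see~\cite{GMO}, \cite{CLTT}, \cite{LS}.

When there are fewer arrows we do not obtain Conjecture~\ref{conj}. We obtain
the following, which gives a lower bound of order $B$.

\begin{thm}\emph{\bf [Theorem~\ref{thm:one}]}
Suppose that $mab>a^2+b^2$ and that the non-stable tuples have codimension at
least two. Then for each $\alpha\in\Br(\Q)[n]$, the number of points of class
$\alpha$ and height at most $B$ outside a thin set is asymptotic to
$c_\alpha B$, with an explicit $c_\alpha>0$.
\end{thm}

For fixed $\alpha$ we average a lattice point count over an adelic quotient,
as in Bhargava's method~\cite{Bha}, \cite{BSW}. We cut the quotient into
Harder-Narasimhan strata, following~\cite{HN}, \cite{Gra}, and control the
strata by the dimension count for subrepresentations in~\cite{Sch}. The main
difficulty is the sum over $\alpha$. If $\Delta$ is the product of the
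ramified primes, the mass of the lattices to be considered can be of size
about $\Delta^{(a^2+b^2)/2}$, and $\Delta$ can be as large as a power of $B$.
We construct covariants which vanish to high order at every ramified prime,
and combine them with a slope inequality over a splitting field. This saves a
factor $\Delta^{N/144}$ on every stratum, see Proposition~\ref{prop:uniform}.

\subsection{Convention}
Implied constants depend only on $m,a,b$ and on the choice of height. In
particular they never depend on the Brauer class. We write
$u^{+}=\max(u,0)$ and $u^{-}=\max(-u,0)$, and $\{u\}$ for the fractional part
of $u$. The adele ring of $\Q$ is $\A$. Stability always means geometric
stability.

\section{Review of Kronecker modules and slopes}\label{sec:review}
This section fixes notation and states the known results which we use.

\subsection{Setting}
Put $V=V(a,b)=M_{b\times a}^{\oplus m}$ and $q(a,b)=a^2+b^2-mab$. The group
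$\tG=\GL_a\times\GL_b$ acts on $V$ by $(g_1,g_2)x=(g_2x_kg_1^{-1})_k$, and
the action factors through $G=\tG/\mathbb{G}_m$. The character group of $G$
is generated by
$$\chi(g_1,g_2)=\det(g_2)^{a/n}\det(g_1)^{-b/n}.$$
The determinant of the action on $V$ is $\chi^{mn}$. A semi-invariant of
weight $\chi^k$ has degree $k\ell$, where $\ell=ab/n$.

A \textit{submodule} of $x$ of dimension $(r,s)$ is a pair of subspaces
$(W_1,W_2)$ of these dimensions with $x_kW_1\subset W_2$ for all $k$. The
variety $Y(r,s)$ of triples $(x,W_1,W_2)$ is a vector bundle over a product
of two Grassmannians. Its dimension is $N+\kappa(r,s)$, where
$$\kappa(r,s)=r(a-r)+s(b-s)-mr(b-s).$$
By King~\cite{Kin}, $x$ is semistable (resp.\ stable) if and only if every
proper non-zero submodule has $s/b\ge r/a$ (resp.\ $s/b>r/a$). We have
$X=V^{ss}/\!\!/G$, and $V^s\to X^s$ is a $G$-torsor. We also use the
following fact~\cite{Dre}, \cite{Sch}:
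\begin{align}\label{exist}
\text{if }(a,b)\ne(0,0)\text{ and }q(a,b)\le 0,\text{ then }
V^s\ne\emptyset\text{ and }\dim X=1-q(a,b)>0.
\end{align}
We consider two conditions, and we assume (A) throughout.
\begin{itemize}
\item[(A)] $q(a,b)<0$, and $V\setminus V^s$ has codimension at least two.
\item[(B)] $N\ge 200(a^2+b^2)$.
\end{itemize}

\begin{lem}\label{lem:geom}
Condition {\rm (B)} implies {\rm (A)}. Under {\rm (B)}, $X$ is a Fano variety
with Gorenstein canonical singularities, its class group is generated by the
line bundle $\Theta$ attached to $\chi$, and $-K_X=mn\Theta$.
\end{lem}
\begin{proof}
Let $(r,s)$ violate stability, and put $u=r/a$ and $u'=s/b$. Then $u\ge u'$,
$u\ge 1/a$ and $1-u'\ge 1/b$. Hence
$$-\kappa(r,s)=Nu(1-u')-a^2u(1-u)-b^2u'(1-u')\ge -q(a,b)\,u(1-u')\ge 2,$$
which proves (A). The set $X\setminus X^s$ is covered by the products of the
moduli spaces for $n_1(a,b)/n$ and $n_2(a,b)/n$, where $n_1+n_2=n$ and
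$n_i\ge1$. By (\ref{exist}) it has codimension at least two. So the class
group of $X$ is the character group of $G$, and $-K_X$ corresponds to
$\chi^{mn}$. The character $\chi$ is trivial on the stabilizers of polystable
modules, so $\Theta$ is an ample line bundle. Finally $X$ has rational
singularities~\cite{Bou}, and these are canonical because $K_X$ is Cartier.
\end{proof}

By~\cite{Ses} there are semi-invariants $F_1,\dots,F_h\in\Z[V]$ of a common
weight $\chi^k$ whose common zero set, over every algebraically closed field,
is the unstable locus. For a place $v$ we put
$$|x|_v=\max_i|F_i(x)|_v^{1/k\ell},\qquad H(x)=\prod_v|x|_v^{N}.$$
We have $|gx|_v=|\chi(g)|_v^{1/\ell}|x|_v$. Since $N/\ell=mn$, the function
$H$ is an anticanonical height on $X$.

\subsection{Twisted forms}
Take $\alpha\in\Br(\Q)[n]$, and let $D$ be its division algebra. The degree
$d$ of $D$ divides $n$. We put
$$V_\alpha=M_{b/d\times a/d}(D)^{\oplus m},\quad
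\tG_\alpha=\GL_{a/d}(D)\times\GL_{b/d}(D),\quad
G_\alpha=\tG_\alpha/\mathbb{G}_m.$$
A splitting of $D$ identifies these with $V$, $\tG$, $G$. Two splittings
differ by an element of $\tG$ on which $\chi=1$. Hence $\chi$, the
semi-invariants, and the standard volume forms on $V$, $\tG$, $G$ are defined
over $\Q$ on the twisted forms. Galois descent for the torsor $V^s\to X^s$
gives the decomposition (cf.~\cite{HS})
\begin{align}\label{descent}
X^s(\Q)=\coprod_{\alpha\in\Br(\Q)[n]}V_\alpha^s(\Q)/G_\alpha(\Q),
\end{align}
which defines $\alpha(x)$. In the same way $X^s(\Q_v)$ is a disjoint union of
non-empty open sets $X_v(\beta)$ for $\beta\in\Br(\Q_v)[n]$, and
$X_v(\alpha_v)=V^s_\alpha(\Q_v)/G_\alpha(\Q_v)$.

Let $d_p$ be the index of $D$ at $p$, and let $\Delta=\Delta(\alpha)$ be the
product of the primes with $d_p>1$. Fix a maximal order $\oO\subset D$. Then
$\oO_p$ is a matrix ring over the maximal order of a local division algebra.
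The latter order is generated by the integers of the unramified extension of
degree $d_p$ and by an element $\Pi$ with $\Pi^{d_p}=p$. Over
$\overline{\Q}_p$ we represent the former by diagonal matrices, and $\Pi$ by
$p^{1/d_p}$ times a cyclic permutation matrix. In this splitting the
following holds.
\begin{itemize}
\item[(O1)] $M_{r\times s}(\oO_p)\otimes\overline{\Z}_p$ consists of the
$rd\times sd$ matrices whose $(i,j)$ entry is divisible by
$p^{\{(i-j)/d_p\}}$.
\item[(O2)] $\oO_p$ and $p^{-1/d_p}\Pi$ generate $M_d(\overline{\Z}_p)$ over
$\overline{\Z}_p$.
\end{itemize}

\begin{defi}
For an integer $\delta\ge 2$, a matrix position $(i,j)$ is
$\delta$-\textit{deep} if $\{(i-j)/\delta\}\ge 1/3$.
\end{defi}
Since $\delta-\lceil\delta/3\rceil\ge\delta/2$, at least half of the positions
are $\delta$-deep in any matrix whose sizes are multiples of $\delta$. By
(O1), for $p\mid\Delta$ the $d_p$-deep entries of a matrix over $\oO_p$ are
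divisible by $p^{1/3}$.

We write $L_p=M_{b/d\times a/d}(\oO_p)^{\oplus m}$. We identify $D\otimes\R$
with $M_d(\R)$ or $M_{d/2}(\mathbb{H})$, with its standard involution $\ast$.
This gives the Hilbert-Schmidt norm $\|\cdot\|$ on $V_\alpha(\R)$.

\subsection{Measures}
We use the measures given by the standard volume forms. On $\GL_r(D_p)$,
$\Q_p^\times$ and $G_\alpha(\Q_p)$ we include the convergence factor
$(1-1/p)^{-1}$. By (O1),
\begin{align}
\vol M_{r\times s}(\oO_p)&=p^{-rsd^2(1-1/d_p)/2},\label{vol1}\\
\vol\GL_r(\oO_p)&=p^{-r^2d^2(1-1/d_p)/2}\,(1-1/p)^{-1}
\prod_{i=1}^{rd/d_p}(1-p^{-id_p}).\label{vol2}
\end{align}
Let $\GL_r(D_\A)^1$ be the kernel of $\log|\Nrd|$. Let $G_\alpha(\A)^1$ and
$G_\alpha(\R)^1$ be the kernels of $\log|\chi|$. Their measures are fixed by
giving the quotient $\R$ the Lebesgue measure. By Weil~\cite{Wei}, the space
$$[\GL_r(D)]=\GL_r(D)\backslash\GL_r(D_\A)^1$$
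has volume one. Put $[\tG_\alpha]=[\GL_{a/d}(D)]\times[\GL_{b/d}(D)]$. It
maps onto $G_\alpha(\Q)\backslash G_\alpha(\A)^1$, and
\begin{align}\label{factor}
\int_{G_\alpha(\Q)\backslash G_\alpha(\A)^1}F=n\int_{[\tG_\alpha]}F.
\end{align}
To see the factor $n$, put $y_i=\log|\Nrd g_i|$. A central idele of norm
$e^u$ moves $(y_1,y_2)$ by $u(a,b)$, and $\log|\chi|=(ay_2-by_1)/n$. So
$dy_1\,dy_2=n\,du\,d\log|\chi|$.

\begin{defi}
The measure $\tau_v$ on $X^s(\Q_v)$ is defined on each $X_v(\alpha_v)$ by
\begin{align}\label{tau}
\int_{V^s_\alpha(\Q_v)}\phi(x)\,\frac{dx}{|x|_v^N}
=\int_{X_v(\alpha_v)}\Bigl(\int_{G_\alpha(\Q_v)}\phi(gx)\,dg\Bigr)d\tau_v(x).
\end{align}
\end{defi}
This is Peyre's local measure for our metric, multiplied by $1-1/p$ when
$v=p$.

\subsection{Hermitian vector bundles}
Let $E$ be a number field. Arakelov degrees of Hermitian vector bundles over
its ring of integers are divided by $[E:\Q]$, and the slope is the degree
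divided by the rank. Every such bundle $\eE$ has a Harder-Narasimhan
filtration~\cite{Gra}, and $\mu_{\max}(\eE^\vee)=-\mu_{\min}(\eE)$. We use
three inequalities. The first two are elementary, and the third is a theorem
of Chen~\cite{Che}. None of them involves a constant depending on $E$.
\begin{itemize}
\item[(S1)] If there is a non-zero map $\eE\to\eE'$ of norm at most $R$ at
all infinite places, then $\mu_{\min}(\eE)\le\mu_{\max}(\eE')+\log R$.
\item[(S2)] Suppose that a non-zero element of $\eE$ has norm at most $R$ at
all infinite places, and is divisible by $p^{u}$ at all places above each
$p\mid\Delta$. Then $u\log\Delta\le\mu_{\max}(\eE)+\log R$.
\item[(S3)] $\mu_{\max}(\eE_1\otimes\dots\otimes\eE_k)\le
\sum_i(\mu_{\max}(\eE_i)+\log\rk\eE_i)$.
\end{itemize}

\subsection{Sieves}
The following combines Ekedahl's sieve~\cite{Eke} with the fact that a thin
set of lattice points has density zero~\cite[Chapter~13]{Ser}.
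\begin{thm}\label{thm:sieve}
Let $f_\infty$ be a bounded, compactly supported, Riemann integrable function
on $\R^N$. Let $f_p\colon\Z_p^N\to[0,1]$ be continuous outside a closed null
set. Suppose that, for almost all $p$, we have $f_p(x)=1$ whenever the
reduction of $x$ avoids a fixed closed subscheme of codimension at least two.
Then for any thin set $S\subset\Q^N$,
$$\lim_{T\to\infty}T^{-N}\sum_{x\in\Z^N\setminus S}f_\infty(x/T)\prod_pf_p(x)
=\prod_v\int f_v.$$
\end{thm}

\section{Harder-Narasimhan filtrations of twisted lattices}
In this section we define the thin set and prove an upper bound for lattice
points which is uniform in $\alpha$.

\subsection{Slopes of twisted lattices}
Choose a finite Galois extension $E/\Q$ which splits $D$ and contains
$p^{1/d_p}$ for all $p\mid\Delta$. Let $\mathfrak{A}\subset D\otimes E$ be the
order which is generated at each place above $p$ by $\oO_p$ and
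$p^{-1/d_p}\Pi$. It is stable under $\operatorname{Gal}(E/\Q)$, and it is
maximal by (O2). So $\mathfrak{A}=\End(P)$ for a lattice $P\subset E^d$. At
each infinite place we give $P$ a Hermitian form whose adjoint involution is
$\ast$.

\begin{defi}
For $g\in\GL_r(D_\A)$, let $\eE(g)$ be the Hermitian bundle in $E^{rd}$ with
local lattices $g_pP^{\oplus r}$ and with norms $\|g_\infty^{-1}\cdot\|$. Let
$\mu_1\ge\dots\ge\mu_{rd}$ be its Harder-Narasimhan slopes, counted with
multiplicity and with the slope of $P$ subtracted. We call them the
\textit{slopes} of $g$, and put
$$\rho(g)=\sum_{i<j}(\mu_i-\mu_j),\quad w(g)=\mu_1-\mu_{rd},\quad
f(g)=\exp\bigl(\rho(g)-w(g)/2\bigr).$$
\end{defi}
We have $\sum_i\mu_i=\log|\Nrd g|$. The slopes are left invariant under
$\GL_r(D)$. They are right invariant under $K=K_\infty K_f$, where $K_\infty$
is the unitary group of $\ast$ and $K_f=\prod_p\GL_r(\oO_p)$.

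\begin{lem}\label{lem:rational}
The Harder-Narasimhan filtration of $\eE(g)$ is induced by a flag of
$D$-subspaces of $D^r$.
\end{lem}
\begin{proof}
An element $\gamma\in\operatorname{Gal}(E/\Q)$ acts on
$M_r(D)\otimes E=\End(E^{rd})$. By the Skolem-Noether theorem, this action is
induced by a $\gamma$-semilinear bijection $u$ of $E^{rd}$. The order
$\End(\eE(g))$ and the family of adjoint involutions are Galois stable. They
determine $\eE(g)$ up to tensoring with a Hermitian line bundle. Hence $u$
preserves the Harder-Narasimhan flag. The stabilizer of this flag is therefore
a parabolic $\Q$-subgroup of $\GL_r(D)$.
\end{proof}

By Lemma~\ref{lem:rational} and the Iwasawa decomposition, after left
multiplication by an element of $\GL_r(D)$ we can write
\begin{align}\label{iwasawa}
g=u\cdot\operatorname{diag}(g^{(1)},\dots,g^{(l)})\cdot k.
\end{align}
Here $u$ is block upper unipotent, $k\in K$, and the $\eE(g^{(i)})$ are the
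Harder-Narasimhan factors of $\eE(g)$.

\subsection{Volumes of the strata}
\begin{lem}\label{lem:volume}
For $r\in\{a/d,b/d\}$ we have
$$\frac{1}{\vol K_f}\int_{[\GL_r(D)]}f(g)\,dg\ll\Delta^{r^2d^2/2}.$$
\end{lem}
\begin{proof}
Consider the classes for which the blocks in (\ref{iwasawa}) correspond to a
given standard parabolic subgroup $Q=MU$. In Iwasawa coordinates the measure
is
$$C\,\frac{\vol K_f}{\vol(Q\cap K_f)}\ e^{-\rho}\,du\,dg^{(1)}\cdots
dg^{(l)}\,dk.$$
Here $dk$ has mass one, $C$ depends only on the real groups, and $e^\rho$ is
the modulus character of $Q$. The spaces $U(\Q)\backslash U(\A)$ and
$[\GL_{r_i}(D)]$ have volume one. What remains is the integral of $e^{-w/2}$
over the cone of decreasing block slopes with total degree zero, and this
converges. So the stratum contributes $\ll\vol(Q\cap K_f)^{-1}$. By
(\ref{vol1}) and (\ref{vol2}) this is $\ll\Delta^{\dim Q/2}$.
\end{proof}

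\subsection{Definition of the thin set}
The first lemma is related to the quiver version of Fulton's conjecture. Its
proof uses Belkale's argument with the ramification divisor~\cite{Bel}.

\begin{lem}\label{lem:degree}
If $r>0$, $s<b$ and $\kappa(r,s)=0$, then $Y(r,s)\to V$ is not birational.
\end{lem}
\begin{proof}
Let $\lambda>1$ satisfy $\lambda+1/\lambda=m$. Put $u=s/r$ and
$u'=(a-r)/(b-s)$, so that $\kappa(r,s)=0$ reads $u+u'=m$. If $u'<1/\lambda$,
then $u>\lambda$, and so $b>\lambda a$. If $u'>\lambda$, then $a>\lambda b$ in
the same way. Both contradict $q(a,b)<0$. Hence $1/\lambda\le u'\le\lambda$,
which means
\begin{align}\label{quotient}
q(a-r,b-s)\le 0.
\end{align}

For modules $S\in V(r,s)$ and $Q\in V(a-r,b-s)$, let $c(S,Q)$ be the
determinant of the map
$$\Hom(S_1,Q_1)\oplus\Hom(S_2,Q_2)\longrightarrow\Hom(S_1,Q_2)^{\oplus m}$$
whose kernel is $\Hom(S,Q)$. Both sides have the same dimension, because
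$\kappa(r,s)=0$. At a point of $Y(r,s)$ with submodule $S$ and quotient $Q$,
the tangent space of the fiber over $V$ is $\Hom(S,Q)$. So the projection is
\'etale exactly where $c\ne0$.

Suppose that the projection is birational. It is proper, so it is an
isomorphism over an open subset of $V$ whose complement has codimension at
least two. Consider a regular function on $\{c\ne0\}$ which is invariant under
base change in $S$ and in $Q$. It induces a $G$-invariant regular function on
this open subset, hence on $V$. It is therefore constant.

The weight of $c$ in the variable $Q$ is non-trivial, because $r>0$. By
(\ref{quotient}) and (\ref{exist}), for some $i>0$ there are two
non-proportional semi-invariants $c'(Q)$, $c''(Q)$ which have the same weight
in $Q$ as $c^i$. Choose $Q_0$ with $c(\cdot,Q_0)\ne0$. Then
$$\frac{c(S,Q_0)^i\,c'(Q)}{c(S,Q)^i},\qquad
\frac{c(S,Q_0)^i\,c''(Q)}{c(S,Q)^i}$$
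are invariant regular functions on $\{c\ne0\}$ with non-constant ratio. This
is a contradiction.
\end{proof}

Next we construct the covariants. Assume (B) and $n\ge2$. Take integers
$a/2\le a'\le a$ and $b/2\le b'\le b$, and put $N'=ma'b'$. Let $J(a',b')$ be
the space of forms $\Phi$ of degree $N'$ on $V(a',b')$ with the following
property.
\begin{quote}
For every $\delta\ge2$ which divides $n$, $a'$ and $b'$, and for all square
matrices $h_1,h_2$, every monomial of $\Phi(h_2xh_1)$ has degree at least
$N'/6$ in the $\delta$-deep entries of $x$.
\end{quote}
This space is defined over $\Q$, and it is stable under
$\GL_{a'}\times\GL_{b'}$. Let $Z(a',b')$ be its common zero set.

\begin{lem}\label{lem:covariant}
The codimension of $Z(a',b')$ in $V(a',b')$ is greater than $(a^2+b^2)/4$.
\end{lem}
\begin{proof}
By (B) and $n\ge2$,
$$N'\ge 50(a^2+b^2)\ge 400,\qquad
\frac{a'^2+b'^2}{N'}\le\frac{2}{m}\Bigl(\frac ab+\frac ba\Bigr)\le\frac1{100}.$$
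We count the linear conditions which define $J(a',b')$. Fix $\delta$. At least
half of the $N'$ variables are deep. So for $0<y,z<1$, the number of monomials
of degree $N'$ whose degree in the deep variables is less than $N'/6$ is at
most
$$\bigl(y^{-1/6}z^{-1}(1-z)^{-1/2}(1-yz)^{-1/2}\bigr)^{N'}.$$
For $y=2/5$ and $z=5/8$ this is at most $3.52^{N'}$. The coefficient of such
a monomial in $\Phi(h_2xh_1)$ is a form of bidegree $(N',N')$ in $(h_1,h_2)$.
The space of these forms has dimension at most
$$(200/199)^{2N'}\cdot200^{a'^2+b'^2}\le1.07^{N'}.$$
Hence $J(a',b')$ has codimension at most $n\cdot3.77^{N'}$ among all forms of
degree $N'$.

Suppose that the cone $Z(a',b')$ has codimension
$c\le(a^2+b^2)/4\le N'/200$. Then $N'-c$ of the coordinates are algebraically
independent on it. So the codimension of $J(a',b')$ is at least
$$\binom{2N'-c-1}{N'}\ge3^{-c-1}\binom{2N'}{N'}\ge\frac{3.97^{N'}}{6N'+3}.$$
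Since $n\le N'$, the two bounds give $1.05^{N'}\le N'(6N'+3)$. This is false
for $N'\ge400$.
\end{proof}

\begin{defi}\label{def:thin}
Let $\tT\subset X(\Q)$ be the union of the following sets.
\begin{itemize}
\item[(i)] The points outside $X^s$.
\item[(ii)] The images of the rational points of $Y(r,s)|_{V^s}/G$, for all
$(r,s)$ with $r>0$, $s<b$ and $\kappa(r,s)\le0$.
\item[(iii)] If (B) holds and $n\ge2$, the points $x$ with the following
property over $\overline{\Q}$. There are a subspace of the source of dimension
$a'\ge a/2$ and a quotient of the target of dimension $b'\ge b/2$ such that
the induced tuple lies in $Z(a',b')$.
\end{itemize}
\end{defi}
The set (ii) is thin, by dimension if $\kappa<0$ and by
Lemma~\ref{lem:degree} if $\kappa=0$. In (iii), the subspace and the quotient
vary in a projective variety of dimension at most $(a^2+b^2)/4$. So (iii) lies
in a proper closed subset by Lemma~\ref{lem:covariant}. Thus $\tT$ is thin.
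The same reasons show that its preimage in each $V_\alpha(\Q)$ is thin. We
write $V_\alpha^\circ$ for the complement of this preimage in
$V_\alpha^s(\Q)$.

\subsection{A uniform upper bound}
We put $\epsilon=1/144$ if (B) holds, and $\epsilon=0$ otherwise.

\begin{prop}\label{prop:uniform}
Let $g=(g_1,g_2)\in[\tG_\alpha]$ and $R>0$. The number of
$x\in V_\alpha^\circ$ such that
$$g_p^{-1}x\in L_p\ \text{ for all }p,\qquad\|g_\infty^{-1}x\|\le R$$
is $\ll R^N\Delta^{-\epsilon N}f(g_1)f(g_2)$.
\end{prop}
\begin{proof}
We may assume that there is such an $x$, and that $g_1,g_2$ have the form
(\ref{iwasawa}) with $k=1$. Each $x_k$ is a map $\eE(g_1)\to\eE(g_2)$ of norm
at most $R$. Let $\mu_1\ge\dots\ge\mu_a$ and $\nu_1\ge\dots\ge\nu_b$ be the
slopes of $g_1$ and $g_2$. Each sequence has sum zero. Put
$$\sigma_{ij}=\log R+\nu_j-\mu_i,\qquad\text{so that}\quad
\sum_{i,j}\sigma_{ij}=ab\log R.$$

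\textit{Step 1. The number in question is}
\begin{align}\label{step1}
\ll\exp\Bigl(m\sum_{i,j}\sigma_{ij}^+
-\frac m2\sum_{i,j}\min\bigl(\sigma_{ij}^+,\tfrac13\log\Delta\bigr)\Bigr).
\end{align}

Take Harder-Narasimhan factors $\eE(g_1')$ of $\eE(g_1)$ and $\eE(g_2')$ of
$\eE(g_2)$. Let $\Lambda$ be the lattice of matrices $y$ over $D$ such that
$g_2'^{-1}yg_1'$ has entries in $\oO_p$ for every $p$. Its Euclidean norm is
the norm of $g_2'^{-1}yg_1'$ at infinity. The rank $h$ of $\Lambda$ is the
number of pairs $(i,j)$ which belong to these two factors, and $\sigma_{ij}$
has a common value $\sigma$ on these pairs.

Let $y_1,\dots,y_r\in\Lambda$ be linearly independent. We view
$y_1\wedge\dots\wedge y_r$ as a non-zero element of
$(\eE(g_1')^\vee\otimes\eE(g_2'))^{\otimes r}$. At a place above
$p\mid\Delta$ its coordinates are $r\times r$ minors, and each minor involves
at least $r-h/2$ deep positions. By (S2) and (S3),
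$$\sum_{i=1}^r\log\frac{R}{\|y_i\|}\le
r\sigma-\frac{(r-h/2)^+}{3}\log\Delta+O(1).$$
Apply this to vectors which realize the successive minima $\lambda_i$ of
$\Lambda$. The number of vectors of length at most $2R$ is
$\ll\prod_i\max(1,R/\lambda_i)$. Taking the maximum over $0\le r\le h$, we see
that it is
\begin{align}\label{block}
\ll\exp\Bigl(h\sigma^+-\frac h2\min\bigl(\sigma^+,\tfrac13\log\Delta\bigr)\Bigr).
\end{align}

Since $g_1,g_2$ are block triangular, we can order the blocks of $x_k$ so that
each block of $g_2^{-1}x_kg_1$ is $g_2'^{-1}yg_1'$ plus a function of the
earlier blocks, where $y$ is the corresponding block of $x_k$. Once the
earlier blocks are fixed, two possible values of $y$ differ by a vector of
$\Lambda$ of length at most $2R$. We multiply (\ref{block}) over all blocks
and all $k$, and obtain (\ref{step1}).

\textit{Step 2. We have}
\begin{align}\label{step2}
\exp\Bigl(m\sum_{i,j}\sigma_{ij}^+\Bigr)\le R^Nf(g_1)f(g_2).
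\end{align}

For $z\in\R$, take the step of the filtration of $\eE(g_1)$ with slopes
greater than $z+\log R$, and the step of the filtration of $\eE(g_2)$ with
slopes greater than $z$. By (S1) they form a submodule of $x$. Let
$(r(z),s(z))$ be its dimension. By Lemma~\ref{lem:rational} it gives a
rational point of $Y(r(z),s(z))|_{V^s}/G$ over $x$.

If $r(z)>0$ and $s(z)<b$, then $\kappa(r(z),s(z))\ge1$ by
Definition~\ref{def:thin}~(ii). Also $\kappa(0,s)=s(b-s)$ and
$\kappa(r,b)=r(a-r)$. Thus $\kappa(r(z),s(z))$ is always non-negative, and it
is at least one if $0<r(z)<a$ or $0<s(z)<b$. These two conditions hold on
intervals of length $w(g_1)$ and $w(g_2)$ respectively. Hence
$$\rho(g_1)+\rho(g_2)-m\sum_{i,j}\sigma_{ij}^-
=\int_\R\kappa(r(z),s(z))\,dz\ge\frac{w(g_1)+w(g_2)}{2}.$$
Since $m\sum\sigma_{ij}^+=N\log R+m\sum\sigma_{ij}^-$, this is (\ref{step2}).
The proposition follows if $\epsilon=0$ or $\Delta=1$. From now on we assume
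(B) and $\Delta>1$, so that $n\ge2$.

\textit{Step 3. At least $ab/4$ pairs $(i,j)$ satisfy}
\begin{align}\label{step3}
\sigma_{ij}\ge\frac1{18}\log\Delta-O(1).
\end{align}

Put $\mu=\mu_{\lceil a/2\rceil}$ and $\nu=\nu_{\lceil b/2\rceil}$. Let $\eE_1$
be the subbundle of $\eE(g_1)$ with slopes at least $\mu$, and let $\eE_2$ be
the quotient of $\eE(g_2)$ with slopes at most $\nu$. Their ranks satisfy
$a'\ge a/2$ and $b'\ge b/2$. Let
$$x'\in\mathcal{H}:=(\eE_1^\vee\otimes\eE_2)^{\oplus m}$$
be the tuple induced by $x$. It has norm at most $R$. By (\ref{iwasawa}) and
(O1), at each place above $p\mid\Delta$ there are bases of $\eE_1$, $\eE_2$
over $\overline{\Z}_p$ in which the $d_p$-deep entries of $x'$ are divisible
by $p^{1/3}$.

By complete reducibility, there is a
$\GL_{a'}\times\GL_{b'}$-equivariant endomorphism $\pi$ of
$V(a',b')^{\otimes N'}$ with integer matrix such that the coordinates of
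$\pi(y^{\otimes N'})$, as forms in $y$, span $J(a',b')$. We fix one such $\pi$
for each $(a',b')$. By equivariance, $\pi$ acts on
$\mathcal{H}^{\otimes N'}$ by the same matrix in all bases of $\eE_1$ and
$\eE_2$.

The element $\pi(x'^{\otimes N'})$ is non-zero by
Definition~\ref{def:thin}~(iii). Orthonormal bases show that its norm is
$\ll R^{N'}$ at each infinite place. The bases above show that it is divisible
by $p^{N'/18}$ at each place above $p\mid\Delta$. By (S2) and (S3),
$$\frac{N'}{18}\log\Delta\le N'(\nu-\mu)+N'\log R+O(1).$$
So (\ref{step3}) holds whenever $\mu_i\le\mu$ and $\nu_j\ge\nu$. There are at
least $ab/4$ such pairs.

By Step 3, the term subtracted in (\ref{step1}) is at least
$$\frac m2\cdot\frac{ab}4\cdot\frac{\log\Delta}{18}-O(1)
=\frac N{144}\log\Delta-O(1).$$
Together with (\ref{step2}), this proves the proposition.
\end{proof}

\section{Counting functions of rational points}
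We now express the number of rational points as an integral of lattice point
counts, to which the previous section applies.

\subsection{Semistable integral models}
Put $L_p^{ss}=\{x\in L_p\mid|x|_p=1\}$. Let $K_p\subset G_\alpha(\Q_p)$ be the
image of $\GL_{a/d}(\oO_p)\times\GL_{b/d}(\oO_p)$. Its volume is the product
of the two volumes (\ref{vol2}). The next lemma is Langton's
argument~\cite{Lan} over a maximal order.

\begin{lem}\label{lem:langton}
For $x\in V_\alpha^s(\Q_p)$, the set
$\Gamma_p(x)=\{g\in G_\alpha(\Q_p)\mid gx\in L_p^{ss}\}$ is a non-empty finite
union of cosets of $K_p$, and it is locally constant in $x$. If
$p\nmid\Delta$ and $x\in L_p$ has stable reduction, then $\Gamma_p(x)=K_p$.
\end{lem}
\begin{proof}
The orbit of $x$ meets $L_p$. On the intersection, $|\cdot|_p$ is at most one
and takes values in a discrete subset of $\R_{>0}$. So we may assume that
$x\in L_p$ attains the maximum. The reduction $\bar x$ modulo $\Pi$ is a
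module of dimension $(a/d_p,b/d_p)$ over $\F_{p^{d_p}}$. By (O1), the image of
$x$ in $V(\overline{\F}_p)$ is the direct sum of the conjugates of $\bar x$.

Suppose that $|x|_p<1$. Then $\bar x$ is unstable. Its maximal destabilizing
submodule is defined over $\F_{p^{d_p}}$, and its dimension $(r,s)$ satisfies
$rb>sa$. Replace the two lattices by the preimages of this submodule. This
gives a point of the orbit in $L_p$ for which $|\cdot|_p^\ell$ is multiplied
by $p^{(rb-sa)/n}>1$, a contradiction. Hence $\Gamma_p(x)\ne\emptyset$.

The points of $L_p^{ss}$ over a compact subset of $X^s(\Q_p)$ form a compact
subset of $V^s_\alpha(\Q_p)$. The action on the latter space is proper, which
gives finiteness and local constancy. For the last assertion, scale a lift of
$g\in\Gamma_p(x)$ to be integral and non-zero modulo $p$. Its reduction is a
non-zero map from a stable module to a semistable module of the same
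dimension, hence an isomorphism.
\end{proof}

\begin{defi}
We put $\phi_p(x)=1/\vol\Gamma_p(x)$ if $x\in L_p^{ss}$ is stable, and
$\phi_p(x)=0$ for all other $x\in V_\alpha(\Q_p)$.
\end{defi}
Then
\begin{align}\label{phip}
0\le\phi_p\le\frac1{\vol K_p},\qquad
\int_{G_\alpha(\Q_p)}\phi_p(gx)\,dg=1\quad\text{for stable }x.
\end{align}

We need a similar function at the real place. The $G_\alpha(\R)^1$-orbit of a
stable point is closed, so it contains a point $x$ of minimal norm. At this
point $\sum x_k^\ast x_k$ and $\sum x_kx_k^\ast$ are scalars. A non-zero tuple
with this property is semistable~\cite{Kin}. By compactness, all such tuples
satisfy $\|x\|\le C_0|x|_\infty$ for a constant $C_0$. Choose a continuous
function $\xi\colon\R_{\ge0}\to[0,1]$ which is $1$ on $[0,2C_0]$ and $0$
beyond $3C_0$.

\begin{defi}
For stable $x\in V_\alpha(\R)$ with $|x|_\infty\le1$ we put
$$\phi_\infty(x)=\xi\Bigl(\frac{\|x\|}{|x|_\infty}\Bigr)\Big/
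\int_{G_\alpha(\R)^1}\xi\Bigl(\frac{\|gx\|}{|x|_\infty}\Bigr)dg,$$
and $\phi_\infty(x)=0$ for all other $x$.
\end{defi}
The denominator is finite and continuous by properness. It is at least the
volume of the set of $g$ which act with operator norm at most two. So
$\phi_\infty$ is bounded and Riemann integrable, and it is supported in
$\|x\|\le3C_0$. The bounds are independent of $\alpha$, since only two real
forms occur. The integral of $\phi_\infty$ over the $G_\alpha(\R)^1$-orbit of
a stable point $x$ is $1$ if $|x|_\infty\le1$, and $0$ otherwise.

Let $\psi_v$ be a continuous function on $X(\Q_v)$. Since $|x|_\infty^N$
transforms by $|\chi|^{mn}$, formula (\ref{tau}) gives
\begin{align}\label{local}
\int\phi_p\psi_p\,dx=\int_{X_p(\alpha_p)}\psi_p\,d\tau_p,\qquad
\int\phi_\infty\psi_\infty\,dx
=\frac1{mn}\int_{X_\infty(\alpha_\infty)}\psi_\infty\,d\tau_\infty.
\end{align}

\begin{lem}\label{lem:density}
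Each $\tau_v(X_v(\beta))$ is finite and positive. We have
$$\tau_p(X_p(0))=1+O(p^{-2}),\qquad
\tau_p(X_p(\beta))\ll p^{q(a,b)/4}\quad\text{for }\beta\ne0.$$
\end{lem}
\begin{proof}
Every $\beta$ is a local component of some $\alpha$, so the first assertion
follows from (\ref{local}). If $p\nmid\Delta$, then $\vol K_p=1+O(p^{-2})$. By
(A) and Lemma~\ref{lem:langton}, $\phi_p=1/\vol K_p$ on $L_p$ outside a set of
volume $O(p^{-2})$. If $p\mid\Delta$, then (\ref{vol1}), (\ref{vol2}) and
(\ref{phip}) give
$$\int\phi_p\,dx\le\frac{\vol L_p}{\vol K_p}\ll p^{q(a,b)(1-1/d_p)/2}
\le p^{q(a,b)/4}.\qedhere$$
\end{proof}

Hence $\tau=\prod_v\tau_v$ is a finite non-zero measure on
$X(\alpha):=\prod_vX_v(\alpha_v)$. Under (B) it is a finite measure on the
whole of $\prod_vX(\Q_v)$, and $\tau$-almost every point has only finitely
many non-zero local Brauer classes.

\begin{rmk}\label{rmk:terminal}
Under (B) we have $t=1$ in Conjecture~\ref{conj}. Indeed, the proof of
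Lemma~\ref{lem:density} shows that the points of $X^s(\Q_p)$ which reduce into
$X\setminus X^s$ have measure $O(p^{-2})$. By the Lang-Weil estimate, a
crepant exceptional divisor on a resolution would give this set measure
$\gg1/p$ for infinitely many $p$. So $X$ is terminal, and it is factorial of
Picard number one by Lemma~\ref{lem:geom}.
\end{rmk}

\subsection{Asymptotic formulas}
For a continuous function $\psi$ on $\prod_vX(\Q_v)$, we put
$$\mathcal{N}(\psi,B)=\sum_{x\in X(\Q)\setminus\tT,\ H(x)\le B}\psi(x).$$
Let $\mathcal{N}_\alpha(\psi,B)$ be the part of this sum with
$\alpha(x)=\alpha$.

\begin{thm}\label{thm:one}
Under {\rm (A)}, for every $\alpha\in\Br(\Q)[n]$ we have
$$\lim_{B\to\infty}\frac{\mathcal{N}_\alpha(\psi,B)}{B}
=\frac1m\int_{X(\alpha)}\psi\,d\tau.$$
\end{thm}

Let $\rR\subset\prod_vX^s(\Q_v)$ be the set of points whose local invariants
$\inv_v\alpha(x_v)$ vanish for almost all $v$ and have sum zero. By the
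reciprocity law for $\Br(\Q)$, it is the disjoint union of the sets
$X(\alpha)$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Under {\rm (B)}, we have
$$\lim_{B\to\infty}\frac{\mathcal{N}(\psi,B)}{B}=\frac1m\int_\rR\psi\,d\tau.$$
\end{thm}
Both theorems are proved in subsection~\ref{sub:proof}.

\begin{cor}\label{cor:main}
Under {\rm (B)}, Conjecture~\ref{conj} holds for $X$ with the constant
{\rm (\ref{const})}. If $n>1$, the limit measure in Theorem~\ref{thm:main} has
the same support as $\tau$, but it is not proportional to $\tau$.
\end{cor}
\begin{proof}
Take $\psi=1$ and use Remark~\ref{rmk:terminal}. The constant is positive
because $\tau(X(0))>0$. Almost everywhere, the characteristic function of
$\rR$ equals
$$\frac1n\sum_{j\in\Z/n}\prod_v\exp\bigl(2\pi ij\inv_v\alpha(x_v)\bigr),$$
which gives (\ref{const}). If $n>1$, the points with exactly one non-zero
local invariant have positive measure and lie outside $\rR$. On the other
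hand, conditions at finitely many places can always be completed to a point of
$\rR$ by choosing the invariant at one more prime. By
Lemma~\ref{lem:density}, the two measures have the same support.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:main}}
\label{sub:proof}
\begin{proof}
By uniform approximation, it is enough to treat $\psi=\prod_v\psi_v$, where
$0\le\psi_v\le1$ and $\psi_v=1$ for almost all $v$. Put $T=B^{1/N}$. For
$y\in V_\alpha(\A)$ and $g\in[\tG_\alpha]$, we define
$$\phi_T(y)=\phi_\infty(y_\infty/T)\prod_p\phi_p(y_p),\qquad
S_\alpha(g,T)=T^{-N}\sum_{x\in V_\alpha^\circ}\psi(x)\phi_T(g^{-1}x).$$

Take $x\in V_\alpha^s(\Q)$ and $g\in G_\alpha(\A)^1$. If
$g_p^{-1}x\in L_p^{ss}$ for all $p$, then $|g_\infty^{-1}x|_\infty^N=H(x)$.
Hence the integral of $\phi_T(g^{-1}x)$ over $G_\alpha(\A)^1$ is $1$ if
$H(x)\le B$, and $0$ otherwise. The group $G_\alpha(\Q)$ acts freely on
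$V_\alpha^\circ$. So (\ref{descent}) and (\ref{factor}) give the identity
\begin{align}\label{unfold}
\frac{\mathcal{N}_\alpha(\psi,B)}{B}=n\int_{[\tG_\alpha]}S_\alpha(g,T)\,dg.
\end{align}

Fix $\alpha$ and $g$. We apply Theorem~\ref{thm:sieve} to the lattice of $x$
with $g_p^{-1}x\in L_p$ for all $p$, with the local weights
$\vol(K_p)\,\psi_p(x)\phi_p(g_p^{-1}x)$. Its hypotheses hold by (A) and
Lemma~\ref{lem:langton}, and the complement of $V_\alpha^\circ$ is thin. The
element $g$ preserves the measure on $V_\alpha(\A)$, for which $V_\alpha(\Q)$
has covolume one. Using (\ref{local}), we obtain
\begin{align}\label{pointwise}
\lim_{T\to\infty}S_\alpha(g,T)=\frac1{mn}\int_{X(\alpha)}\psi\,d\tau.
\end{align}

Next we apply (\ref{phip}) and Proposition~\ref{prop:uniform} with $R=3C_0T$.
Uniformly in $\alpha$, $g$ and $T$, we have
$$0\le S_\alpha(g,T)\ll
M_\alpha(g):=\Delta^{-\epsilon N}\frac{f(g_1)f(g_2)}{\prod_p\vol K_p}.$$
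By Lemma~\ref{lem:volume},
\begin{align}\label{majorant}
\int_{[\tG_\alpha]}M_\alpha(g)\,dg\ll\Delta^{(a^2+b^2)/2-\epsilon N}.
\end{align}
Since $[\tG_\alpha]$ has volume one, Theorem~\ref{thm:one} follows from
(\ref{unfold}) and (\ref{pointwise}) by dominated convergence.

Now assume (B). The exponent in (\ref{majorant}) is at most
$$\Bigl(\frac12-\frac{200}{144}\Bigr)(a^2+b^2)\le-\frac{16}9.$$
If $\Delta$ has $k$ prime factors, there are at most $2n^k\ll\Delta^{1/2}$
classes $\alpha$ with $\Delta(\alpha)=\Delta$. Hence the integrals
(\ref{majorant}) have a finite sum over all $\alpha$. Dominated convergence on
$\coprod_\alpha[\tG_\alpha]$ gives
$$\lim_{B\to\infty}\frac{\mathcal{N}(\psi,B)}{B}
=\frac1m\sum_\alpha\int_{X(\alpha)}\psi\,d\tau=\frac1m\int_\rR\psi\,d\tau.
\qedhere$$
\end{proof}

\subsection{Problem of quivers with few arrows}
We have not optimized the constant $200$. The proof as it stands does not
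reach all the cases of (A), because the saving $\Delta^{N/144}$ has to beat
the factor $\Delta^{(a^2+b^2)/2}$. What is missing in the remaining range is a
tail estimate.

\begin{problem}\label{prob}
Assume {\rm (A)} and $q(a,b)<-4$. Is there a thin set $\tT'\supset\tT$ such
that
$$\lim_{M\to\infty}\limsup_{B\to\infty}\frac1B\,
\#\{x\in X(\Q)\setminus\tT'\mid H(x)\le B,\ \Delta(\alpha(x))>M\}=0\,?$$
\end{problem}

The inequality $q(a,b)<-4$ makes $\tau$ a finite measure, by
Lemma~\ref{lem:density}. The proof of Theorem~\ref{thm:one} is unchanged if
$\tT$ is replaced by a larger thin set. So a positive answer to
Problem~\ref{prob} would give the asymptotic formula with the constant
(\ref{const}) in these cases as well.

\end{document}
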